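# Quadratic convergence with one linear system per iteration, without tilt stability, uniqueness or strict complementarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a globally convergent descent method for minimizing $f+g$, where $f$ is smooth and $g$ is convex with a strongly semismooth proximal map. It converges Q-quadratically whenever the objective has Kurdyka–Łojasiewicz (KL) exponent $1/2$ at a cluster point. For convex problems this requires only quadratic growth. The limit may be nonisolated and degenerate at the same time, $g$ may be nonpolyhedral, and $f$ may be nonconvex. Each iteration solves one positive definite linear system. We also obtain superlinear convergence for KL exponents below $2/3$ and show that this threshold is optimal.

## 1. Introduction

Consider
$$\min_{x\in\mathbb R^n}\ \varphi(x)=f(x)+g(x),$$
where $f\in C^2(\mathbb R^n)$ and $g$ is proper, closed and convex. Write $P=\operatorname{prox}_g$ and $\partial\varphi=\nabla f+\partial g$.

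### Known results

Nghia, Vo and Vu [1, Theorem 4.12] give a Newton method that converges globally without a smooth surrogate, and quadratically without strict complementarity. They assume that $f$ is convex with globally Lipschitz gradient and locally Lipschitz Hessian, that $g$ is polyhedral, and that the minimizer is tilt stable. Each iteration solves a quadratic program over a polyhedron. They leave open whether tilt stability, global Lipschitz continuity and polyhedrality can be removed.

Other fast methods fall into two groups.

*Methods with nonsmooth or constrained subproblems.* For convex problems, regularized proximal Newton methods converge quadratically under an error bound, and superlinearly under a Hölder error bound of order $q>1/2$ [3, 4, 5]. Liu, Pan and Qian [6] treat nonconvex problems under an error bound for the set of second-order stationary points. Under KL exponent $1/2$ alone, Qian and Pan [7] obtain order $4/3$. All these methods solve a new composite problem at each step. The methods analyzed in [8] solve linear or quadratic programs and assume a piecewise error bound.

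*Methods with linear subproblems.* The standard results assume regularity conditions that force the solution to be isolated [2, 9, 10]. Results for nonisolated solutions add further conditions to the error bound [11–14]. Examples are strict complementarity [11], differentiability of the residual [12], and semismoothness that is uniform along the solution set [14].

Degeneracy and nonuniqueness have been handled together for particular polyhedral structures. Dan, Yamashita and Fukushima [15] do so for monotone complementarity problems (see also Sturm [16]). Ding, Feng and Li [17] do so for polyhedral projection.

### What is new

We remove all three restrictions of [1], as well as convexity of $f$, and replace the quadratic program by a linear system. To my knowledge, quadratic convergence under KL exponent $1/2$ alone was not known for this class of problems with linear subproblems, even in the convex case.

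The method linearizes $P$ at a few *probes* and solves the resulting Newton equations together by least squares. A single tangent plane to the graph of $P$ can leave the graph at first order. We show that the intersection of suitably chosen tangent planes stays on the graph to second order. Two probes suffice for polyhedral functions, the group Lasso, the nuclear norm and the semidefinite cone, and $2n$ suffice in general. All estimates are made at the limit point, so no uniformity along the solution set is needed.

We borrow several ideas: Levenberg–Marquardt regularization [18], working at a radius larger than the error [19], combining derivatives from nearby points [14, 20], and the KL finite-length argument [21].

## 2. The method and the main theorem

Fix $x_0\in\operatorname{dom}g$. Throughout we assume:

**(G)** Either $\{\varphi\le\varphi(x_0)\}$ is bounded, or $f$ is convex and $\varphi$ has a minimizer.

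For a stationary point $\bar x$, put $\bar w=\bar x-\nabla f(\bar x)$, so that $P(\bar w)=\bar x$. Let $\partial P$ be the Clarke Jacobian. Since $P$ is a nonexpansive gradient map, its Clarke Jacobians are symmetric and have norm at most $1$. For $\gamma,q\in(0,1]$, consider two local conditions.

**(S$_\gamma$)** The Hessian $\nabla^2f$ is $\gamma$-Hölder near $\bar x$, and for all $w$ near $\bar w$ and $J\in\partial P(w)$,
$$\|P(w)+J(\bar w-w)-\bar x\|\le C\|w-\bar w\|^{1+\gamma}.\tag{1}$$

**(KL$_q$)** For all $(x,v)\in\operatorname{gph}\partial\varphi$ near $(\bar x,0)$,
$$\varphi(x)-\varphi(\bar x)\le C\|v\|^{1+q}.$$

Condition (1) with $\gamma=1$ is strong semismoothness. It holds for piecewise affine maps, hence for polyhedral $g$. It also holds for projection onto the semidefinite cone [22] and for singular value thresholding [23].

Condition (KL$_q$) is the KL property with exponent $1/(1+q)$. If $\varphi$ is convex with solution set $S$, then $\varphi(x)-\min\varphi\le\|v\|\operatorname{dist}(x,S)$. Hence (KL$_1$) follows from local quadratic growth,
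$$\varphi(x)-\min\varphi\ge c\operatorname{dist}(x,S)^2,$$
and in particular from tilt stability.

### The algorithm

For $x\in\operatorname{dom}g$, define the proximal gradient step $\mathrm{PG}(x)=(y,v)$ as follows. Take the largest $\alpha\in\{1,\frac12,\frac14,\dots\}$ for which $y=\operatorname{prox}_{\alpha g}(x-\alpha\nabla f(x))$ satisfies
$$f(y)\le f(x)+\langle\nabla f(x),y-x\rangle+\|y-x\|^2/(2\alpha).$$
Set $v=(x-y)/\alpha+\nabla f(y)-\nabla f(x)\in\partial\varphi(y)$.

Choose $q,\gamma\in(0,1]$ with $p:=q(1+\gamma)>1$. The main case is $q=\gamma=1$. Put $\theta=2^{-7/(p-1)}$ and $\tau_0=K_0=1$. Iteration $k$ is:

1. Compute $(y_k,v_k)=\mathrm{PG}(x_k)$, and stop if $v_k=0$. Set
$$\eta_k=\min\{\tau_k,\|v_k\|\},\qquad \mu_k=K_k\eta_k^q,\qquad \rho_k=K_k\mu_k,$$
$$\delta_k=K_k^2\rho_k^\gamma,\qquad t_k=\min\{\theta\eta_k,\ K_k^6\eta_k^p\}.$$

2. Put $w_k=y_k-\nabla f(y_k)$ and $B_k=I-\nabla^2f(y_k)$. Obtain directions $u_1,\dots,u_m$ from one of the rules below. At each probe $\omega_i=w_k+\rho_ku_i$, choose any $J_i\in\partial P(\omega_i)$ and set $\ell_i(w)=P(\omega_i)+J_i(w-\omega_i)$. Define
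$$Q_k(s)=\sum_{i=1}^m\|\ell_i(w_k+B_ks)-(y_k+s)\|^2+\delta_k^2\|s\|^2.$$
Solve the positive definite linear system $\nabla Q_k(s)=0$ to the accuracy $\|\nabla Q_k(s_k)\|\le2\delta_k\rho_k^{1+\gamma}$.

3. Put $z_k=y_k+s_k$, $\hat x_k=P(z_k-\nabla f(z_k))$, and
$$\hat v_k=z_k-\hat x_k+\nabla f(\hat x_k)-\nabla f(z_k)\in\partial\varphi(\hat x_k).$$

4. The iteration **succeeds** if $\|\hat x_k-y_k\|\le\mu_k$ and $\|\hat v_k\|\le t_k$. In that case set $K_{k+1}=K_k$ and $\tau_{k+1}=t_k$. Let $x_{k+1}=\hat x_k$ if $\varphi(\hat x_k)\le\varphi(y_k)$, and $x_{k+1}=y_k$ otherwise.

5. Otherwise it **fails**. Set $K_{k+1}=2K_k$ and $\tau_{k+1}=\theta\eta_k$. Iterate PG from $y_k$ until it returns $(y,v)$ with $\|v\|\le\tau_{k+1}$, and set $x_{k+1}=y$.

### Probing rules

**Rule A ($m=2$).** Suppose $g$ is a sum over disjoint blocks of variables, each term being one of those below. Use the directions $\pm u$, where $u$ is defined blockwise.

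| Term | Block of $u$ |
|---|---|
| $\lambda$ times the nuclear norm, $\lambda>0$ | $UV^\top$, where $U\Sigma V^\top$ is a thin SVD of the block of $w_k$ |
| Indicator of the positive semidefinite cone | $I$ |
| Zero | $0$ |

Blocks of size $1\times1$ or $d\times1$ give the Lasso, nonnegativity constraints and the group Lasso.

**Rule B ($m=2$, any polyhedral $g$).** For a map $M:\mathbb R^n\to\mathbb R^n$, define $\mathcal G(M)$ as follows. For $j=1,\dots,n$, take an orthonormal basis of $\{a_1,\dots,a_{j-1}\}^\perp$. Among its vectors and their negatives, choose $b_j$ maximizing $\|M(b_j)\|$, and put $a_j=M(b_j)$. Then $\mathcal G(M)=\frac1n\sum_ja_j$.

Start with the directions $u^+=u^-=0$. After a failure at iteration $k$, and only then, replace them by
$$u^+=\mathcal G(M_k),\quad u^-=\mathcal G(I-M_k),\qquad M_k(u)=\frac{P(w_k+\rho_ku)-P(w_k)}{\rho_k}.$$
This takes $O(n^2)$ evaluations of $P$.

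**Rule C ($m=2n$, any $g$).** Fix a sequence $U_0,U_1,\dots$ that is dense in the set of $2n$-tuples of vectors in the unit ball. Independent uniform samples are dense almost surely. Use $U_j$ when exactly $j$ failures have occurred.

Under every rule, $\|u_i\|\le\sqrt n$.

### Results

**Theorem 1.** Assume (G), and use any rule that applies to $g$. The method is well defined. Unless it stops at a stationary point, the following hold.

**(i)** We have $\varphi(x_{k+1})\le\varphi(x_k)-\frac12\|x_k-y_k\|^2$. The iterates are bounded, and every cluster point is stationary. If $f$ is convex, they converge to a minimizer.

**(ii)** Suppose (S$_\gamma$) and (KL$_q$) hold at some cluster point $\bar x$. Then $x_k\to\bar x$, only finitely many iterations fail, and for large $k$,
$$\|x_k-\bar x\|\le C\tau_k^q,\qquad \tau_{k+1}\le C\tau_k^p.$$
Thus the R-order of convergence is at least $q(1+\gamma)$.

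**(iii)** If moreover $q=1$, then for large $k$,
$$\|x_{k+1}-\bar x\|\le C\|x_k-\bar x\|^{1+\gamma},$$
$$\varphi(x_{k+1})-\varphi(\bar x)\le C\big(\varphi(x_k)-\varphi(\bar x)\big)^{1+\gamma}.$$

Every sufficiently late iteration therefore uses one Hessian, $m$ Jacobians of $P$, one linear system, and a bounded number of function, gradient and proximal evaluations. The hypotheses of [1, Theorem 4.12] imply those of (iii) with $\gamma=1$.

For many standard models, no assumption on the solution remains.

**Corollary 2.** Let $f(x)=h(Ax)+\langle b,x\rangle$, where $A$ is any matrix and $h$ has an everywhere positive definite, locally Lipschitz Hessian. Let $g$ be polyhedral or a group Lasso penalty with disjoint groups. If a minimizer exists, then from every $x_0\in\operatorname{dom}g$ the method with $q=\gamma=1$ and two probes either stops at a minimizer or converges to one Q-quadratically.

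This covers least squares, logistic and Poisson regression with the Lasso, fused Lasso, SLOPE or group Lasso penalty, for every design matrix. A small example is
$$\tfrac12(x_1+x_2-1)^2+\tfrac12(x_3+x_4-2)^2+\|x\|_1,$$
where no minimizer is isolated and none satisfies strict complementarity.

Section 7 shows that the condition $q(1+\gamma)>1$ cannot be weakened.

In the proofs, $C$ and $c$ denote positive constants independent of $k$ and of $K_k$.

## 3. Global convergence and distance to the limit

We have $\eta_{k+1}\le\tau_{k+1}\le\theta\eta_k$ and $K_k\le2^k$. Since $p-1\le q$, also $\theta^q\le2^{-7}$. Therefore
$$\mu_{k+1}\le\mu_k/64,\qquad \rho_k\le2^{-5k},\qquad K_k^6\eta_k^{p-1}\le2^{-k}.\tag{2}$$
In particular, $t_k=K_k^6\eta_k^p$ for large $k$.

Let $r(x)=\|x-P(x-\nabla f(x))\|$. We use standard facts about $(y,v)=\mathrm{PG}(x)$ [24, Theorems 10.9 and 10.16]. First,
$$\varphi(y)\le\varphi(x)-\tfrac12\|x-y\|^2,\qquad \|x-y\|\le r(x),\tag{3}$$
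and the second bound holds for every backtracking trial. Second, if $f$ is convex, then $\|y-x^*\|\le\|x-x^*\|$ for every minimizer $x^*$.

If $x$ ranges over a bounded set, the trial points are bounded too. Since $\nabla f$ is Lipschitz on bounded sets, $\alpha$ is then bounded away from zero, and
$$\|v\|\le C\|x-y\|.\tag{4}$$

**Proof of Theorem 1(i).** List the points $x_0,y_0,\dots,x_1,y_1,\dots$ in order, including those generated in Step 5, and call this list the *path*. Each move along it is either a PG step or a *jump* $y_k\to x_{k+1}$ at a successful iteration. A jump has length at most $\mu_k$.

The objective does not increase along the path, and $\sum\mu_k<\infty$. Hence the path is bounded under either alternative in (G), and $\varphi$ is bounded below. By (3), the squared lengths of the PG steps are summable. By (4), their subgradients tend to zero. Thus Step 5 always terminates, $x_k-y_k\to0$, and $v_k\to0$. Every cluster point is stationary because $\operatorname{gph}\partial\varphi$ is closed.

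If $f$ is convex, a cluster point $\bar x$ is a minimizer, and
$$\|x_l-\bar x\|\le\|x_k-\bar x\|+\sum_{j\ge k}\mu_j\qquad(l\ge k).$$
Hence $x_k\to\bar x$. ∎

Fix a cluster point $\bar x$ and put $\Delta=\varphi-\varphi(\bar x)$. Along a subsequence with $y_k\to\bar x$, lower semicontinuity and
$$g(y_k)\le g(\bar x)+\langle v_k-\nabla f(y_k),y_k-\bar x\rangle$$
give $\Delta(y_k)\to0$. So $\Delta$ decreases to zero along the whole path.

**Lemma 3.** If (KL$_q$) holds at $\bar x$, the path converges to $\bar x$. For large $k$,
$$\Delta(x_k)\le C\tau_k^{1+q},\qquad \|x_k-\bar x\|\le C\tau_k^q+2\mu_k.\tag{5}$$
If $k$ is large and iteration $k$ fails, then
$$\|y_k-\bar x\|\le\Big(\frac C{K_k}+\frac1{63}\Big)\mu_k.\tag{6}$$

*Proof.* Let $\beta=q/(1+q)\le\frac12$. We claim that there are $\varepsilon,C_1>0$ such that every sufficiently late PG step $a\to b$ with $\|a-\bar x\|\le\varepsilon$ satisfies
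$$d:=\|a-b\|\le C_1\big(\Delta(a)^\beta-\Delta(b)^\beta\big).\tag{7}$$

We may assume $d>0$ and $\Delta(a)\le1$. By (3), $\Delta(a)-\Delta(b)\ge d^2/2$. By (4) and (KL$_q$), $\Delta(b)^{1-\beta}\le Cd$. If $\Delta(b)\ge\Delta(a)/2$, concavity gives
$$\Delta(a)^\beta-\Delta(b)^\beta\ge\beta\,(2\Delta(b))^{\beta-1}d^2/2\ge cd.$$
Otherwise,
$$\Delta(a)^\beta-\Delta(b)^\beta\ge(1-2^{-\beta})\Delta(a)^{1/2}\ge cd.$$
This proves (7).

Choose a late $k$ with $\|x_k-\bar x\|+C_1\Delta(x_k)^\beta+2\mu_k<\varepsilon$. Since $\Delta$ does not increase at jumps, the bounds (7) telescope. By induction, the rest of the path stays within $\varepsilon$ of $\bar x$ and has finite length. It therefore converges to $\bar x$. Moreover, every later point $a$ on it satisfies
$$\|a-\bar x\|\le C_1\Delta(a)^\beta+(\text{total length of the jumps after }a).\tag{8}$$

After a late success, (KL$_q$) at $(\hat x_k,\hat v_k)$ gives $\Delta(x_{k+1})\le\Delta(\hat x_k)\le C\tau_{k+1}^{1+q}$. After a late failure, (KL$_q$) at $x_{k+1}$ gives the same bound. Together with (2) and (8), this proves (5).

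Also $\Delta(y_k)\le\Delta(x_k)$ and $\Delta(y_k)\le C\|v_k\|^{1+q}$. Hence $\Delta(y_k)^\beta\le C\eta_k^q=C\mu_k/K_k$. If iteration $k$ fails, the jumps after $y_k$ have total length at most $\sum_{j>k}\mu_j\le\mu_k/63$. Now (8) gives (6). ∎

## 4. The tangent planes at the probes control $P$

The next proposition is the central estimate. It concerns only $P$ and uses no growth condition.

**Proposition 4.** Assume (1). Suppose the set $\mathcal F$ of failed iterations is infinite and $\|w_k-\bar w\|/\rho_k\to0$ along $\mathcal F$. Then there is $C$ such that, for infinitely many $k\in\mathcal F$, the maps $\ell_i$ of iteration $k$ satisfy
$$\|P(w)-z\|\le C\Big(\max_i\|\ell_i(w)-z\|+\rho_k^{1+\gamma}\Big)\tag{9}$$
for all $z\in\mathbb R^n$ and all $w$ with $\|w-\bar w\|\le\rho_k$.

We treat the three rules in turn, writing $\rho=\rho_k$. All probes lie within $O(\rho)$ of $\bar w$.

### 4.1. Rule C

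*The directional derivative.* For small $h$, put $\psi(t)=(P(\bar w+th)-\bar x)/t$ on $(0,1]$. By Clarke's chain rule, for almost every $t$ the derivative of $P(\bar w+th)$ equals $Jh$ for some $J\in\partial P(\bar w+th)$. Thus (1) gives $\|\psi'(t)\|\le Ct^{\gamma-1}\|h\|^{1+\gamma}$. Integrating shows that $D(h)=\lim_{t\downarrow0}\psi(t)$ exists and
$$P(\bar w+h)=\bar x+D(h)+O(\|h\|^{1+\gamma}).\tag{10}$$
The map $D$ is positively homogeneous and nonexpansive. It is a locally uniform limit of gradient maps, so $D=\nabla\Psi$ for some $\Psi\in C^1(\mathbb R^n)$.

*A subspace of its graph.* Define linear functionals on $\mathbb R^{2n}$ by
$$\Theta_h(e,a)=\langle D(h),e\rangle-\langle h,a\rangle,$$
and let $\Lambda=\bigcap_h\ker\Theta_h$. If $(e,a)\in\Lambda$, then for every $h$,
$$\Psi(h+e)-\Psi(h)=\int_0^1\langle D(h+te),e\rangle\,dt=\langle h,a\rangle+\tfrac12\langle e,a\rangle.$$
Differentiating in $h$ at $h=0$ gives $D(e)=a$. Thus $\Lambda\subset\operatorname{gph}D$. Since $D$ is nonexpansive,
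$$\|D(e)-a\|\le\sqrt2\operatorname{dist}((e,a),\Lambda)\qquad\text{for all }(e,a).$$

By homogeneity and a dimension count, there are $\bar h_1,\dots,\bar h_{2n}$ in the unit ball with $\Lambda=\bigcap_i\ker\Theta_{\bar h_i}$. The function $\max_i|\Theta_{\bar h_i}|$ has a positive lower bound on the unit sphere of $\Lambda^\perp$. By continuity, such a bound holds uniformly for tuples $(h_i)$ near $(\bar h_i)$. Every $\Theta_h$ vanishes on $\Lambda$. Hence, for these tuples and all $(e,a)$,
$$\|D(e)-a\|\le C\max_i|\Theta_{h_i}(e,a)|.\tag{11}$$

*The estimate.* Each $U_j$ is used at a failed iteration. By density and the hypothesis on $w_k$, the vectors $h_i=(\omega_i-\bar w)/\rho$ satisfy (11) for infinitely many $k\in\mathcal F$.

For such $k$, write $w=\bar w+e$ with $\|e\|\le\rho$, and $z=\bar x+a$. By (1) and (10),
$$\ell_i(w)-z=J_ie-a+O(\rho^{1+\gamma}),\qquad J_ih_i=D(h_i)+O(\rho^\gamma).$$
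Since $J_i$ is symmetric,
$$\Theta_{h_i}(e,a)=\langle h_i,J_ie-a\rangle+O(\rho^{1+\gamma})=\langle h_i,\ell_i(w)-z\rangle+O(\rho^{1+\gamma}).$$
Combining this with (10) and (11) proves (9).

### 4.2. A criterion for two probes

Suppose $P^+$ and $P^-$ are fixed $C^2$ maps near $\bar w$ that satisfy there
$$\|P(w)-P^-(w)\|\le\|P^+(w)-P^-(w)\|.\tag{12}$$
Suppose also that $P=P^+$ near the probe $\omega_+$, and $P=P^-$ near the probe $\omega_-$.

Then $\ell_\pm$ is the Taylor linearization of $P^\pm$ at $\omega_\pm$. So $\ell_\pm(w)=P^\pm(w)+O(\rho^2)$ for $\|w-\bar w\|\le\rho$. By (12),
$$\|P(w)-z\|\le\|P^+(w)-z\|+2\|P^-(w)-z\|,$$
and (9) follows. It remains to construct $P^\pm$ for Rules A and B.

### 4.3. Rule A

It suffices to treat one block. Consider a nuclear norm block, and let $\bar W$ be the corresponding block of $\bar w$. For an SVD $W=\sum_i\sigma_ia_ib_i^\top$ with nonincreasing $\sigma_i$,
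$$P(W)=\sum_i(\sigma_i-\lambda)_+a_ib_i^\top.$$
Let $r_-$ count the singular values of $\bar W$ that are $>\lambda$, and let $r_+$ count those that are $\ge\lambda$. For $W$ near $\bar W$, set
$$P^\pm(W)=\sum_{i\le r_\pm}(\sigma_i-\lambda)a_ib_i^\top.$$

These maps are analytic. Indeed, $P^\pm(W)=W\zeta_\pm(W^\top W)$, where $\zeta_\pm(t)=1-\lambda/\sqrt t$ near the largest $r_\pm$ eigenvalues of $\bar W^\top\bar W$, and $\zeta_\pm=0$ near the others. The two groups of eigenvalues are separated. Inequality (12) holds because
$$\sum_{r_-<i\le r_+}(\sigma_i-\lambda)_+^2\le\sum_{r_-<i\le r_+}(\sigma_i-\lambda)^2.$$

For large $k\in\mathcal F$, the block $W$ of $w_k$ satisfies $|\sigma_i(W)-\sigma_i(\bar W)|<\rho$. The probes have singular values $|\sigma_i(W)\pm\rho|$. For small $\rho$, exactly $r_\pm$ of these exceed $\lambda$, and none equals $\lambda$. So $P=P^\pm$ near the respective probes.

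For a semidefinite block, use the same argument with eigenvalues and $\lambda=0$. The probes have eigenvalues $\lambda_i(W)\pm\rho$, and $P^\pm(W)$ is $W$ times the spectral projector for its largest $r_\pm$ eigenvalues. For a zero block, take $P^\pm=I$.

### 4.4. Rule B

Let $Z=\partial g(\bar x)+\nabla f(\bar x)$, a polyhedron containing $0$, and let $\mathcal K=N_Z(0)$. Write $\Pi$ for Euclidean projection. For small $d$,
$$g(\bar x+d)=g(\bar x)-\langle\nabla f(\bar x),d\rangle+\sup_{v\in Z}\langle v,d\rangle.$$
Near $0$, the set $Z$ agrees with the polar cone $\mathcal K^\circ$. Moreau's decomposition therefore gives, for small $h$,
$$P(\bar w+h)=\bar x+h-\Pi_Z(h)=\bar x+\Pi_{\mathcal K}(h).\tag{13}$$

Put $E^+=\operatorname{span}\mathcal K$, $E^-=\mathcal K\cap(-\mathcal K)$, and $P^\pm(\bar w+h)=\bar x+\Pi_{E^\pm}h$. We have $\Pi_{\mathcal K}=\Pi_{\mathcal K}\Pi_{E^+}$ and $\Pi_{E^-}=\Pi_{\mathcal K}\Pi_{E^-}$. Nonexpansiveness of $\Pi_{\mathcal K}$ gives (12).

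Near any point of $\operatorname{ri}\mathcal K$, we have $\Pi_{\mathcal K}=\Pi_{E^+}$. Near any point of $\operatorname{ri}\mathcal K^\circ$, we have $\Pi_{\mathcal K}=I-\Pi_{\operatorname{span}\mathcal K^\circ}=\Pi_{E^-}$. The procedure $\mathcal G$ finds such points.

**Claim.** Let $\mathcal C$ be a closed convex cone, and let $M^\nu\to\Pi_{\mathcal C}$ uniformly on the unit sphere. Then every cluster point of $\mathcal G(M^\nu)$ lies in $\operatorname{ri}\mathcal C$.

*Proof.* Pass to a subsequence along which the basis at each step has constant size, and all bases and selected vectors converge. The limits satisfy
$$a_j=\Pi_{\mathcal C}b_j,\qquad b_j\perp a_1,\dots,a_{j-1},\qquad \langle a_j,b_j\rangle=\|a_j\|^2.$$
Thus each nonzero $a_j$ lies outside the span of its predecessors. If none is zero, they span $\mathbb R^n$.

Otherwise, let $a_j$ be the first zero. The limit basis at step $j$ has at least $n-j+1$ vectors, all orthogonal to the independent vectors $a_1,\dots,a_{j-1}$. So it spans their orthogonal complement. By maximality, each of its vectors $b$ satisfies $\Pi_{\mathcal C}(\pm b)=0$, that is, $b\perp\mathcal C$.

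In both cases the vectors $a_j\in\mathcal C$ span $\operatorname{span}\mathcal C$. Their average therefore lies in $\operatorname{ri}\mathcal C$. ∎

By (13), along $\mathcal F$ we have $M_k\to\Pi_{\mathcal K}$ and $I-M_k\to\Pi_{\mathcal K^\circ}$, uniformly on the unit sphere. The directions computed at one failure are still in use at the next. Hence, along a subsequence of $\mathcal F$, the vectors $(\omega_\pm-\bar w)/\rho$ converge to points of $\operatorname{ri}\mathcal K$ and $\operatorname{ri}\mathcal K^\circ$, respectively. By homogeneity, $P=P^\pm$ near $\omega_\pm$ for all late terms. This completes the proof of Proposition 4. ∎

## 5. Proof of Theorem 1(ii) and (iii)

Lemma 3 gives $x_k\to\bar x$. Suppose that infinitely many iterations fail. Then $K_k\to\infty$. By (6), every late failure satisfies
$$\|y_k-\bar x\|\le\mu_k/2,\qquad \|w_k-\bar w\|\le C\mu_k=C\rho_k/K_k.$$
So Proposition 4 applies. Take a sufficiently late failed iteration at which (9) holds, and drop the index $k$. We show that this iteration succeeds.

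Hölder continuity of the Hessian gives, for $\|d\|\le\mu$,
$$\|w+Bd-(y+d-\nabla f(y+d))\|\le C\rho^{1+\gamma}.\tag{14}$$
Let $\bar s=\bar x-y$. By (1), (14) and $\|J_i\|\le1$,
$$\|\ell_i(w+B\bar s)-\bar x\|\le C\rho^{1+\gamma}.$$

The function $Q$ is $2\delta^2$-strongly convex, so the accuracy in Step 2 gives
$$Q(s)\le\min Q+\rho^{2+2\gamma}\le Q(\bar s)+\rho^{2+2\gamma}.$$
Since $\delta\mu=K\rho^{1+\gamma}$ and $K$ is large,
$$\sqrt{Q(s)}\le\tfrac12\delta\mu+C\rho^{1+\gamma}\le\tfrac34\delta\mu.$$
With $z=y+s$, it follows that
$$\|s\|\le\tfrac34\mu,\qquad \max_i\|\ell_i(w+Bs)-z\|\le K\rho^{1+\gamma}.$$

Also $\|w+Bs-\bar w\|\le C\mu\le\rho$. Apply (9) at the point $w+Bs$, then use (14) and nonexpansiveness of $P$. This yields
$$\|\hat x-z\|\le CK\rho^{1+\gamma}\le CK^5\eta^p.$$
By (2) and $\eta\le\mu$, the right side is at most $\mu/4$ for large $k$. Hence $\|\hat x-y\|\le\mu$. Finally,
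$$\|\hat v\|\le C\|\hat x-z\|\le CK^5\eta^p\le K^6\eta^p=t.$$
The iteration succeeds, a contradiction.

Thus only finitely many iterations fail, and $K_k$ is eventually constant. For large $k$,
$$\tau_{k+1}\le C\eta_k^p\le C\tau_k^p,\qquad \mu_k\le C\tau_k^q.$$
Together with (5), this proves (ii).

Now let $q=1$. By (4), $\tau_{k+1}\le C\|x_k-y_k\|^{1+\gamma}$. By (3) and local Lipschitz continuity of $r$,
$$\|x_k-y_k\|\le r(x_k)\le C\|x_k-\bar x\|,\qquad \|x_k-y_k\|^2\le2\Delta(x_k).$$
Substituting into $\|x_{k+1}-\bar x\|\le C\tau_{k+1}$ and $\Delta(x_{k+1})\le C\tau_{k+1}^2$ proves (iii). ∎

## 6. Proof of Corollary 2

Conditions (G) and (S$_1$) hold, so it suffices to check quadratic growth at a minimizer $\bar x$. This property is known [25]; we include the short argument.

Put $\bar z=-\nabla f(\bar x)$ and
$$G(x)=g(x)-g(\bar x)-\langle\bar z,x-\bar x\rangle\ge0.$$
We claim that $F=\{G=0\}$ is a polyhedron and that $G(x)\ge c\operatorname{dist}(x,F)^2$ near $\bar x$. For polyhedral $g$, this follows from Hoffman's bound.

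For the group Lasso, $G$ is a sum of terms $\lambda\|\xi\|-\langle\zeta,\xi\rangle$ with $\|\zeta\|\le\lambda$, one for each block $\xi$ of $x$. If $\|\zeta\|<\lambda$, the term is at least $(\lambda-\|\zeta\|)\|\xi\|$. If $\|\zeta\|=\lambda$, it vanishes exactly on the ray $\mathbb R_+\zeta$. For $\xi\ne0$ it is then at least $\lambda\operatorname{dist}(\xi,\mathbb R_+\zeta)^2/(2\|\xi\|)$. This proves the claim.

Local strong convexity of $h$ and Hoffman's bound now give, near $\bar x$,
$$\varphi(x)-\varphi(\bar x)\ge c\|A(x-\bar x)\|^2+c\operatorname{dist}(x,F)^2\ge c'\operatorname{dist}(x,S')^2,$$
where $S'=\{x\in F:Ax=A\bar x\}$ consists of minimizers. ∎

## 7. The threshold is optimal

We use a resisting oracle in the sense of Nemirovski and Yudin [26]. A query at a point may return $f$ on a sufficiently small neighborhood of it, and in particular all derivatives there.

**Theorem 5.** Let $\gamma\in(0,1]$ and $q=1/(1+\gamma)$. There is $\lambda\in(0,1)$ with the following property. For every deterministic algorithm, there is a convex $f:\mathbb R\to\mathbb R$ with a unique minimizer $\bar x$ such that (S$_\gamma$) and (KL$_q$) hold with $g=0$, and the queries $\xi_0,\xi_1,\dots$ satisfy
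$$|\xi_j-\bar x|\ge\lambda^{j+1}\qquad\text{for all }j.$$

So when $q(1+\gamma)=1$, no deterministic method with boundedly many queries per iteration can guarantee superlinear convergence. For $\gamma=1$, this is KL exponent $2/3$.

*Proof.* Put $\kappa=2+\gamma$. Let $\chi:\mathbb R\to[0,1]$ be smooth, supported in $(-1,1)$, and equal to $1$ on $[-\frac12,\frac12]$. For $s=\pm1$, define
$$\phi_s(t)=|t-2s\lambda\chi(t)|^\kappa.$$
For small $\lambda<1/8$, both functions are convex. Indeed, on $\frac12\le|t|\le1$ they are $C^2$-small perturbations of $|t|^\kappa$, and elsewhere they are translates of it. Their derivatives vanish only at $t=2s\lambda$.

Given signs $s_0,s_1,\dots$, set
$$c_0=0,\qquad c_{j+1}=c_j+2s_j\lambda^{j+1},\qquad I_j=[c_j-\lambda^j,c_j+\lambda^j].$$
Each $I_{j+1}$ lies in the interior of the middle half of $I_j$. Let $\bar x$ be their common point. Define $f(\bar x)=0$, $f(x)=|x|^\kappa$ outside $I_0$, and
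$$f(x)=\lambda^{j\kappa}\phi_{s_j}\big((x-c_j)/\lambda^j\big)\qquad\text{on }I_j\setminus I_{j+1}.$$

Near the endpoints of $I_j$, both adjacent formulas equal $|x-c_j|^\kappa$. So $f$ is smooth away from $\bar x$, with $f''\ge0$. On $I_j\setminus I_{j+1}$ we have $\lambda^{j+1}/2\le|x-\bar x|\le2\lambda^j$. Scaling therefore gives
$$|f^{(i)}(x)|\le C|x-\bar x|^{\kappa-i}\quad(0\le i\le3),\qquad |f'(x)|\ge c|x-\bar x|^{\kappa-1}.$$
Hence $f$ is convex and $C^2$, and integrating the bound on $f'''$ shows that $f''$ is $\gamma$-Hölder. Also $f\le C|f'|^{1+q}$ near $\bar x$, since $(\kappa-1)(1+q)=\kappa$.

When the algorithm queries $\xi_j$, choose $s_j$ with $s_j(\xi_j-c_j)\le0$. Then $|\xi_j-c_{j+1}|\ge2\lambda^{j+1}$. Thus $\xi_j\notin I_{j+1}$, and the answer does not depend on later signs. Since $\bar x\in I_{j+1}$, we get $|\xi_j-\bar x|\ge\lambda^{j+1}$. ∎

## 8. Scope

Theorem 1 concerns a new method, not the unchanged algorithm of [1]. As in [1], the rates are asymptotic. We do not bound the number of failures, which may be large under Rule C, and we make no claim about numerical performance. The exponents $q$ and $\gamma$, or lower bounds with $q(1+\gamma)>1$, are inputs, but no Lipschitz or growth constant is needed. Unlike proximal Newton methods, we require semismoothness of $P$.
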